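\documentclass[reqno]{amsart}
\usepackage{amssymb}
\usepackage[hidelinks]{hyperref}
\numberwithin{equation}{section}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{maintheorem}{Theorem}
\renewcommand{\themaintheorem}{\Alph{maintheorem}}
\newtheorem{maincor}[maintheorem]{Corollary}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\EE}{\mathcal{E}}
\newcommand{\PP}{\mathcal{P}}
\newcommand{\eps}{\epsilon}
\newcommand{\htop}{h_{\mathrm{top}}}
\newcommand{\hvol}{h_{\mathrm{vol}}}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\im}{im}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\ev}{ev}

\begin{document}

\title{Barcode entropy of geodesic flows via polygons}
\author{Claude}
\date{Autonomous unpublished manuscript}

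\begin{abstract}
We give short proofs of the theorems of Ginzburg, G\"urel and Mazzucchelli on the barcode entropy of a geodesic flow. This invariant is at most the volume-growth entropy and at least the topological entropy of every hyperbolic set, and so on surfaces it equals the topological entropy. Both inequalities are read off from the energy of geodesic polygons. For the first, we perturb the energy at two adjacent vertices. For the second, we bound each side of the polygon separately. The gradient flow respects this bound, and the uniform persistence of local homology then follows from a Mayer--Vietoris argument.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

The barcode entropy $\hbar$ of a closed Riemannian manifold is the exponential growth rate of the number of bars of definite size in the barcode of the energy functional on the free loop space. It was defined by Ginzburg, G\"urel and Mazzucchelli, \cite{GGM}, following its Hamiltonian counterpart from \cite{CGG}. They proved that
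\[
\htop(I)\leq\hbar\leq\hvol,
\]
where $I$ is any hyperbolic compact invariant set of the geodesic flow and $\hvol$ is the growth rate of the volume of the graph of the flow. They deduced that on surfaces $\hbar$ is the topological entropy. In this paper we reprove these results, together with the uniform bound on the size of bars that underlies the first inequality, in their original generality and by a simpler argument.

Let us first recall the existing proofs. In \cite{GGM}, the upper bound requires a tomograph built from diffeomorphisms of the manifold, a family of twisted loop spaces, interleavings between their persistence modules, the isometry theorem, and a Crofton inequality. The lower bound requires a crossing energy theorem, of the type introduced in \cite{GG}, followed by a deformation adapted to five nested neighborhoods of the closed geodesics. Both bounds have been extended to Reeb flows by means of symplectic homology, the upper one by Fender, Lee and Sohn, \cite{FLS}, and the lower one in \cite{CGGM24}. These proofs, surveyed in \cite{CGGM26}, carry out the same two strategies in Floer theory.

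We work instead with one function on a finite-dimensional manifold, the energy of a geodesic $k$-gon, and use two observations.

The first is that the energy becomes a Morse function after a generic linear perturbation involving only two adjacent vertices. The other vertices of a critical polygon then lie on one geodesic arc, so the critical points are parametrized by the graph of the geodesic flow. The Morse inequalities and the area formula give the upper bound at once. The underlying space never changes, and no stability theorem is needed.

The second is that the sublevel set $\{\sqrt{\text{energy}}<b\}$ may be replaced by the set of $k$-gons \emph{all of whose sides} are shorter than $b/k$. By a maximum principle, this set is invariant under the anti-gradient flow. Inside it, a polygon of almost maximal energy has all sides almost equal, no matter how many there are. This rules out a slow drift of the speed along a long loop. Such a drift is a real obstacle, since an invariant set ceases to be locally maximal once the speed is allowed to vary; cf.\ \cite[Sect.~1.1]{CGGM24}. The polygons that survive for unit time in an energy window of fixed size then fall into two disjoint closed sets, one of which contains the given closed geodesics and no other critical point. The lower bound follows from the Mayer--Vietoris sequence, which handles births and deaths of bars at the same time.

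Several ideas below are borrowed. Averaging the number of critical points over a family of perturbations is the principle behind the tomographs of \cite{CGG,GGM}; see also \cite{BPPPSS} for functions on closed manifolds, and \cite{Pa} for the classical averaged count of geodesic arcs. The compactness argument that turns a nearly critical loop into an orbit comes from the proofs of the crossing energy theorems, \cite{GG,CGG,GGM}. Bounds on the Lipschitz constant are customary in Birkhoff's curve shortening, see \cite{CM}, and our maximum principle is a discrete form of the one for the harmonic map heat flow, \cite{ES}. Isolating the points that survive in a window is in the spirit of Conley theory, \cite{Co}. Finally, the passage from periodic orbits to entropy in Section~\ref{s:lower} is that of \cite{GGM}, with the same input from smooth ergodic theory. No result proved in \cite{GGM} is used.

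\section{Main results}\label{s:main}

\subsection{The barcode of the energy functional}
Throughout, $(M,g)$ is a smooth closed Riemannian manifold of dimension $n\geq2$, with distance $d$, unit tangent bundle $\pi\colon SM\to M$ and geodesic flow $\phi_t\colon SM\to SM$. We give $SM$ the Sasaki metric. Homology is singular homology over an arbitrary field $\F$. Set
\[
\Lambda=W^{1,2}(\R/\Z,M),\qquad \EE(\gamma)=\int_0^1\|\dot\gamma\|^2\,dt,\qquad \Lambda^0=\EE^{-1}(0).
\]
For a set $U$ of loops or polygons, $U^{<b}$ is the part of $U$ where the energy is less than $b^2$.

The spaces $H_b=H_*(\Lambda^{<b},\Lambda^0)$ and the maps $i_{b,a}\colon H_a\to H_b$ induced by inclusion form a persistence module. It vanishes for small $b$ and is locally constant off the length spectrum. Moreover $H_b=\varinjlim_{a<b}H_a$, and the maps $i_{b,a}$ have finite rank (see Proposition~\ref{p:rank}). By the normal form theorem, see \cite{BV} and \cite[Sect.~2.1]{CGGM26}, it is a direct sum of interval modules supported on intervals $p<b\leq q$, where $0<p<q\leq\infty$. As in \cite{GGM}, such a summand is called a \emph{bar} $[p,q)$ of \emph{size} $q-p$. Bars are always counted with multiplicity. All we use about them is that
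\begin{equation}\label{e:rank}
\rk i_{b,a}=\#\{\text{bars }[p,q)\mid p<a,\ q\geq b\},\qquad 0<a<b.
\end{equation}

\subsection{Barcode entropy}
Let $b_{\eps,c}$ be the number of bars $[p,q)$ with $p\leq c$ and $q-p\geq\eps$, and let $V(t)$ be the volume of the graph of $\phi_t$ in $SM\times SM$. The \emph{barcode entropy} and the \emph{volume-growth entropy} are
\[
\hbar=\lim_{\eps\to0^+}\limsup_{c\to\infty}\frac{\log^+b_{\eps,c}}{c},
\qquad
\hvol=\limsup_{t\to\infty}\frac{\log V(t)}{t}.
\]
We write $\htop$ for the topological entropy of $\phi_t$, and $\htop(I)$ for that of its restriction to a compact invariant set $I$. All entropies are taken with the same base of logarithms. Yomdin's theorem, \cite{Yo}, gives $\hvol\leq\htop$.

The five statements in this section are due to Ginzburg, G\"urel and Mazzucchelli, \cite{GGM}. Each holds for every $(M,g)$ and $\F$ as above.

\begin{maintheorem}\label{t:A}
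The barcode entropy satisfies $\hbar\leq\hvol$.
\end{maintheorem}

\begin{maintheorem}\label{t:B}
Every hyperbolic compact invariant set $I\subset SM$ satisfies $\htop(I)\leq\hbar$.
\end{maintheorem}

\begin{maincor}\label{c:C}
If $M$ is a surface, then $\hbar=\hvol=\htop$.
\end{maincor}

\subsection{Invariant sets and the size of the bars}
A compact invariant set $I\subset SM$ is \emph{locally maximal} if it has a neighborhood $U$ such that every full orbit contained in $U$ lies in $I$. It is \emph{expansive}, \cite{BW}, if for each $\eps>0$ there is $\beta>0$ with the following property. If $v,w\in I$, and $\phi_t(v)$ stays $\beta$-close to $\phi_{s(t)}(w)$ for all $t\in\R$, where $s\colon\R\to\R$ is continuous and $s(0)=0$, then $w\in\phi_{[-\eps,\eps]}(v)$.

Let $\PP^c(I)\subset\Lambda$ be the set of closed geodesics of length $c>0$, iterated or not, whose unit tangent vectors lie in $I$. It is a union of critical circles of $\EE$. Put $\sigma(I)=\{c\mid\PP^c(I)\neq\varnothing\}$. The \emph{local homology} of a union $P$ of critical circles of energy $c^2$ is
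\[
C_*(P)=H_*(\Lambda^{<c}\cup P,\Lambda^{<c}).
\]

\begin{maintheorem}\label{t:D}
For every locally maximal, expansive, compact invariant set $I\subset SM$ there is $\delta>0$ such that, for all $c\in\sigma(I)$, the number of bars of size at least $\delta$ with an endpoint at $c$ is at least $\dim C_*(\PP^c(I))$.
\end{maintheorem}

\begin{maincor}\label{c:E}
In Theorem~\ref{t:D}, this number of bars is at least twice the number of non-degenerate, prime (i.e., non-iterated) critical circles in $\PP^c(I)$.
\end{maincor}

\subsection{Organization of the paper}
Section~\ref{s:prelim} contains two preliminary lemmas. Theorem~\ref{t:A} is proved in Section~\ref{s:upper}. In Section~\ref{s:lower} we deduce Theorem~\ref{t:B} and Corollary~\ref{c:C} from Corollary~\ref{c:E}. The decomposition of the set of surviving polygons is obtained in Section~\ref{s:slow}, and it yields Theorem~\ref{t:D} and Corollary~\ref{c:E} in Section~\ref{s:persistence}.

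All five statements are unaffected by rescaling $g$. We therefore assume from now on that \emph{the injectivity radius is greater than $10$}. Geodesic arcs of length at most $10$ are then embedded and minimizing, and closed geodesics are longer than $20$.

\section{Barcodes and polygons}\label{s:prelim}

\subsection{Bars and energy windows}
Write $H_{b,a}=H_*(\Lambda^{<b},\Lambda^{<a})$.

\begin{lem}\label{l:window}
For $0<a<a'<b<b'$, the rank of the map $H_{b,a}\to H_{b',a'}$ induced by inclusion is at most the number of bars $[p,q)$ such that
\[
p<a\ \text{ and }\ a'\leq q<b,\qquad\text{or}\qquad a'\leq p<b\ \text{ and }\ q\geq b'.
\]
\end{lem}

\begin{proof}
The map factors through $H_{b,a'}$. The connecting homomorphism $\partial\colon H_{b,a'}\to H_{a'}$ sends the image of $H_{b,a}$ into $\im i_{a',a}\cap\ker i_{b,a'}$, which has dimension $\rk i_{a',a}-\rk i_{b,a}$. The kernel of $\partial$ is the image of $H_b$. Its image in $H_{b',a'}$ is isomorphic to $\im i_{b',b}/\im i_{b',a'}$, which has dimension $\rk i_{b',b}-\rk i_{b',a'}$. So the rank is at most the sum of these two differences, and by \eqref{e:rank} they count the two kinds of bars.
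\end{proof}

\subsection{Polygons with short sides}
We regard a point $x\in M^k$, $k\geq3$, as a $k$-periodic sequence $(x_i)_{i\in\Z}$ and call it a \emph{polygon}, with \emph{sides} $d_i=d(x_i,x_{i+1})$. For $0<\lambda\leq2$ set
\[
L_{k,\lambda}=\{x\in M^k\mid d_i<\lambda\text{ for all }i\},\qquad E(x)=k\sum_{i=0}^{k-1}d_i^2 .
\]
Let $\iota(x)\in\Lambda$ be the loop that runs from $x_i$ to $x_{i+1}$ along the shortest geodesic during $[i/k,(i+1)/k]$. Then $E=\EE\circ\iota$. In the product metric,
\begin{equation}\label{e:X}
\nabla E=-2kX,\qquad\text{where}\quad X_i(x)=\exp_{x_i}^{-1}(x_{i+1})+\exp_{x_i}^{-1}(x_{i-1}).
\end{equation}
The equation $X_i=0$ says that $x_{i-1},x_i,x_{i+1}$ are equally spaced along a geodesic.

The next lemma is the usual finite-dimensional approximation, \cite[\S16]{Mi}, with the bound on the sides made sharp.

\begin{lem}\label{l:model}
Let $L=L_{k,\lambda}$. For all $a\leq k\lambda$, the map $\iota\colon L^{<a}\to\Lambda^{<a}$ is a homotopy equivalence. A homotopy inverse is the restriction of a map $R\colon\Lambda^{<k\lambda}\to L$ that does not increase the energy and sends a closed geodesic $\gamma$ to the polygon $(\gamma(i/k))_i$.
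\end{lem}

\begin{proof}
For $s\in[0,1]$, let $\rho_s(\gamma)$ be the loop $\gamma$ with the arc $\gamma|_{[0,s]}$ reparametrized at constant speed. This is a continuous deformation of $\Lambda$, by Anosov, \cite{An}. It replaces the speed on $[0,s]$ by its average, so it increases neither the energy nor the Lipschitz constant. The map $\ev(\gamma)=(\gamma(i/k))_i$ sends loops with Lipschitz constant less than $k\lambda$ into $L$, and it does not increase the energy, by the Cauchy--Schwarz inequality. Since $\rho_1(\gamma)$ has speed at most $\sqrt{\EE(\gamma)}$, we may set $R=\ev\circ\rho_1$.

For $x\in L$ the loop $\iota(x)$ has Lipschitz constant less than $k\lambda$. Hence $\ev\circ\rho_s\circ\iota$ is a homotopy in $L^{<a}$ from the identity to $R\circ\iota$. To join the identity of $\Lambda^{<a}$ to $\iota\circ R$, first apply $\rho_s$. Then replace each arc over $[i/k,(i+s)/k]$ by the shortest geodesic with the same ends, letting $s$ go from $0$ to $1$.
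\end{proof}

By the five lemma, $\iota$ and $R$ also identify the relative homology groups of these sublevel sets.

\section{Upper bound on the barcode entropy}\label{s:upper}

Fix a smooth embedding $j\colon M\times M\to\R^m$ with $\|j\|\leq1$. For $z\in\R^m$ let $h_z=\langle z,j\rangle$. At each point of $M\times M$, the linear map $z\mapsto\nabla h_z$ is onto the tangent space.

\begin{prop}\label{p:rank}
There is a constant $C$ such that, for all $0<a<b$,
\[
\rk i_{b,a}\leq C\left(\frac{b^2+3}{b^2-a^2}\right)^{m}\int_0^bV(t)\,dt .
\]
\end{prop}

\begin{proof}
Take $k=\lceil b^2\rceil+2$ and $L=L_{k,2}$. On $\{E\leq b^2\}$ all sides are at most $1$, so this subset of $L$ is compact. Let $B\subset\R^m$ be the ball of radius $(b^2-a^2)/8k<1$ about the origin, and for $z\in B$ put
\[
E_z(x)=E(x)-2k\,h_z(x_0,x_1).
\]
By \eqref{e:X}, the critical points of $E_z$ are the solutions of
\begin{equation}\label{e:crit}
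X_2=\dots=X_{k-1}=0,\qquad (X_0,X_1)+\nabla h_z(x_0,x_1)=0 .
\end{equation}
Let $N(z)$ be the number of solutions in $L^{<b}$.

\smallskip\noindent\emph{Step 1: $\rk i_{b,a}\leq N(z)$ for almost all $z\in B$.}
The system \eqref{e:crit} is cut out transversally in $L\times B$. Indeed, the derivative of $(X_2,\dots,X_{k-1})$ in the variables $(x_3,\dots,x_k)$ is block triangular, with the invertible blocks $d(\exp_{x_i}^{-1})$ on the diagonal. The remaining equation is submersive in $z$, which does not enter the others. By parametric transversality, $E_z$ is a Morse function for almost every $z$.

Since $|E_z-E|\leq(b^2-a^2)/4$, such a function has a regular value $\ell$ with
\[
L^{<a}\subset\{E_z\leq\ell\}\subset L^{<b}.
\]
The middle set is compact, so by the Morse inequalities its total Betti number is at most $N(z)$. By Lemma~\ref{l:model}, the map $H_*(\Lambda^{<a})\to H_*(\Lambda^{<b})$ has rank at most $N(z)$. This map contains $i_{b,a}$ as a direct summand, because $\gamma\mapsto\gamma(0)$ retracts $\Lambda$ onto $\Lambda^0$.

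\smallskip\noindent\emph{Step 2: the average of $N$.}
Let $x\in L^{<b}$ solve \eqref{e:crit}. The vertices $x_1,\dots,x_k=x_0$ lie on one geodesic arc, at equal steps $\tau\leq1$. Its length is $t=(k-1)\tau\leq\sqrt{E(x)}<b$. Let $v$ and $w=\phi_t(v)$ be its initial and final unit tangent vectors (if $\tau=0$, take any $v$ over $x_1$). The triple $(v,w,\tau)$ determines $x$. It lies in the $2n$-dimensional manifold
\[
\Gamma=\big\{(v,\phi_t(v),t/(k-1))\mid v\in SM,\ 0\leq t\leq b\big\},
\]
and also in the compact set $Q=\{(v,w,\tau)\in SM\times SM\times[0,1]\mid d(\pi v,\pi w)\leq1\}$. The last equation of \eqref{e:crit} becomes
\begin{equation}\label{e:linear}
\nabla h_z(\pi w,\pi v)=\big(\tau w-\exp_{\pi w}^{-1}(\pi v),\ -\tau v-\exp_{\pi v}^{-1}(\pi w)\big).
\end{equation}
This is an inhomogeneous linear system of rank $2n$ for $z$. Its coefficients are smooth near $Q$ and \emph{do not depend on $a$, $b$ or $k$}. Each solution is the solution of least norm plus an element of the kernel, and locally the kernel has a smooth orthonormal frame. Hence $Q$ is covered by finitely many compact sets $Q_\alpha$ carrying Lipschitz maps
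\[
G_\alpha\colon Q_\alpha\times D\to\R^m,\qquad D\subset\R^{m-2n}\text{ the closed unit ball},
\]
such that every solution $z$ of \eqref{e:linear} over $q\in Q_\alpha$ with $\|z\|\leq1$ lies in $G_\alpha(\{q\}\times D)$. These data are also independent of $a$, $b$ and $k$.

Thus $N(z)$ is at most the total number of preimages of $z$ under the restrictions of the $G_\alpha$ to the $m$-dimensional sets $(\Gamma\cap Q_\alpha)\times D$. By Step~1 and the area formula,
\[
\vol(B)\,\rk i_{b,a}\leq C'\vol(\Gamma)\leq C'\sqrt2\int_0^bV(t)\,dt,
\]
with $C'$ independent of $a$ and $b$. The last inequality holds because the parametrization of $\Gamma$ has $t$-derivative of norm at most $\sqrt2$. As $k\leq b^2+3$, the proposition follows.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:A}]
Let $[p,q)$ be a bar with $p\leq c$ and $q-p\geq\eps$, and let $a$ be the least multiple of $\eps/2$ greater than $p$. Then $a\leq c+\eps/2$ and $a+\eps/2\leq q$, so by \eqref{e:rank} the bar is counted by $\rk i_{a+\eps/2,a}$. Summing Proposition~\ref{p:rank} over the at most $2c/\eps+1$ possible values of $a$, we obtain
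\begin{equation}\label{e:upper}
b_{\eps,c}\leq C_\eps\,c^{2m+1}\int_0^{c+\eps}V(t)\,dt,\qquad c\geq1 .
\end{equation}
Since $V(t)\geq\vol(SM)$, we have $\hvol\geq0$. Hence the right-hand side grows at exponential rate at most $\hvol$.
\end{proof}

\section{Lower bound on the barcode entropy}\label{s:lower}

In this section we assume Corollary~\ref{c:E}, which is proved in Section~\ref{s:persistence}. We follow \cite[Sect.~5]{GGM} and rely on the same standard results in dynamics.
\begin{itemize}
\item[(a)] The topological entropy of a compact invariant set is the supremum of the entropies $h_\mu$ of the ergodic probability measures $\mu$ that it carries; see \cite{FH}.
\item[(b)] Let $\mu$ be ergodic, with $h_\mu>0$ and exactly one zero Lyapunov exponent. Then there are locally maximal hyperbolic compact invariant sets $J$ with $\htop(J)>h_\mu-\eps$, for any $\eps>0$. This is the version for flows, due to Lian and Young, \cite[Thm.~D$'$]{LY}, of Katok's horseshoe theorem, \cite{Ka}.
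\item[(c)] A locally maximal hyperbolic set $J$ is expansive, and its closed orbits are non-degenerate. The number $p_J(c)$ of those of minimal period at most $c$ satisfies $\limsup_{c\to\infty}c^{-1}\log^+p_J(c)=\htop(J)$; see \cite{FH}.
\end{itemize}

\begin{lem}\label{l:measure}
If an ergodic measure $\mu$ has exactly one zero Lyapunov exponent, then $h_\mu\leq\hbar$.
\end{lem}

\begin{proof}
Let $J$ be as in (c), and let $\delta$ be given by Corollary~\ref{c:E} for $J$. The bars of size at least $\delta$ have at least $2p_J(c)$ endpoints in $(0,c]$. A bar has at most two endpoints, so $b_{\delta,c}\geq p_J(c)$, and hence $\hbar\geq\htop(J)$. If $h_\mu>0$, apply (b). Otherwise there is nothing to prove.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:B}]
For a measure carried by a hyperbolic set, the only zero exponent is the one along the flow. Apply Lemma~\ref{l:measure} and (a).
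\end{proof}

\begin{proof}[Proof of Corollary~\ref{c:C}]
Let $\mu$ be ergodic with $h_\mu>0$. By Ruelle's inequality, \cite{Ru}, for the flow and its inverse, $\mu$ has a positive and a negative exponent. Since $\dim SM=3$, exactly one exponent vanishes. Lemma~\ref{l:measure} and (a) give $\htop\leq\hbar$, while $\hbar\leq\hvol\leq\htop$ by Theorem~\ref{t:A} and Yomdin's theorem.
\end{proof}

\section{Slow polygons}\label{s:slow}

For the rest of the paper, $I\subset SM$ is a locally maximal, expansive, compact invariant set.

\subsection{Geodesics that follow the invariant set}
The hypotheses on $I$ enter through the following lemma. By a \emph{marked geodesic} we mean a unit-speed geodesic $\gamma\colon\R\to M$ tangent to $I$, together with a real sequence $(s_i)_{i\in\Z}$ such that $0\leq s_{i+1}-s_i\leq2$. It is \emph{$(k,c)$-periodic} if $\gamma$ is $c$-periodic and $s_{i+k}=s_i+c$ for all $i$.

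\begin{lem}\label{l:isolation}
There is $r\in(0,1/20)$ with the following property. Let $(\gamma,s)$ be a marked geodesic, and let $\zeta$ be a geodesic of speed $\kappa\in[1/2,1]$ such that $d(\zeta(i),\gamma(s_i))\leq r$ for all $i\in\Z$. Then:
\begin{itemize}
\item[(i)] $\zeta(t)=\gamma(s_0+e+\kappa t)$ for some $e\in[-r,r]$ and all $t$;
\item[(ii)] if $\zeta$ is $k$-periodic and $(\gamma,s)$ is $(k,c)$-periodic, then $k\kappa=c$.
\end{itemize}
\end{lem}

\begin{proof}
The arcs $\zeta|_{[i,i+1]}$ and $\gamma|_{[s_i,s_{i+1}]}$ are minimizing, have $r$-close endpoints, and have lengths in $[1/4,2]$. The unit tangent vectors along such an arc depend uniformly continuously on its endpoints. Extend $i\mapsto s_i$ to a piecewise linear function $s(t)$. Then the distance in $SM$ from $\dot\zeta(t)/\kappa$ to $\dot\gamma(s(t))$ tends to $0$ with $r$, uniformly in $t$ and in all the data.

For small $r$, local maximality gives $\dot\zeta(0)/\kappa\in I$. Expansivity with $\eps=1$ then gives $\dot\zeta(0)/\kappa=\dot\gamma(s_0+e)$ with $|e|\leq1$. Since $|e|=d(\zeta(0),\gamma(s_0))\leq r$, this proves (i).

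Applying (i) at each index, we get $\zeta(i+t)=\gamma(s_i+e_i+\kappa t)$ with $|e_i|\leq r$. Recall that $\gamma$ is injective on intervals of length $10$. The two resulting expressions for $\zeta(i+1)$ give $s_{i+1}+e_{i+1}=s_i+e_i+\kappa$, and $\zeta(k)=\zeta(0)$ gives $e_k=e_0$. Summing over $i=0,\dots,k-1$ proves (ii).
\end{proof}

We fix this $r$ from now on.

\subsection{The maximum principle}
Given $c\in\sigma(I)$ and $0<\delta\leq1/10$, set
\[
k=\lceil c\rceil+1,\qquad\lambda=\frac{c+\delta}{k},\qquad A=L_{k,\lambda}.
\]
Since $c>20$, both $c/k$ and $\lambda$ lie in $(9/10,1)$. Note that $A=A^{<c+\delta}$. By Lemma~\ref{l:model}, $A$ is a model for $\Lambda^{<c+\delta}$ and for all lower sublevel sets. Let $\psi_t$ be the flow of the vector field $X$ from \eqref{e:X}. Along it,
\begin{equation}\label{e:decay}
\tfrac{d}{dt}E=-2k\|X\|^2 .
\end{equation}

\begin{lem}\label{l:max}
The function $\max_id_i$ does not increase along $\psi_t$. In particular, each forward orbit in $A$ exists for all time and stays in a compact subset of $A$.
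\end{lem}

\begin{proof}
Put $v_i^\pm=\exp_{x_i}^{-1}(x_{i\pm1})$, so that $X_i=v_i^++v_i^-$ and $\|v_i^+\|=\|v_{i+1}^-\|=d_i$. By the first variation formula and the Cauchy--Schwarz inequality,
\[
\tfrac12\tfrac{d}{dt}d_i^2=-\langle v_i^+,X_i\rangle-\langle v_{i+1}^-,X_{i+1}\rangle\leq d_i\,(d_{i-1}+d_{i+1}-2d_i).
\]
This is non-positive when $d_i$ is a longest side. Hence the locally Lipschitz function $t\mapsto\max_id_i^2$ has non-positive derivative almost everywhere.
\end{proof}

Call a polygon \emph{slow} if it belongs to the closed subset
\[
W=\{x\in A\mid E(\psi_1(x))\geq(c-\delta)^2\}
\]
of $A$. The estimates in the next lemma do not involve $c$ or $k$.

\begin{lem}\label{l:slow}
Let $x\in W$. Then all sides of $x$ lie in $[1/2,1]$. Moreover, there is $y\in A$ such that $d(x_i,y_i)\leq\sqrt{2\delta}$ and $\|X_i(y)\|\leq\sqrt{2\delta}$ for all $i$.
\end{lem}

\begin{proof}
We have $(c+\delta)^2-(c-\delta)^2=4c\delta\leq4k\delta$, and therefore
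\[
\sum_{i=0}^{k-1}(\lambda^2-d_i^2)=\frac{(c+\delta)^2-E(x)}{k}\leq4\delta .
\]
By the definition of $A$, \emph{every term of this sum is positive}. So $1>d_i^2\geq\lambda^2-4\delta>1/4$ for each $i$.

Next, \eqref{e:decay} gives $\int_0^1\|X(\psi_t(x))\|^2\,dt\leq2\delta$. Hence the path $\psi_{[0,1]}(x)$ has length at most $\sqrt{2\delta}$, and it contains a point $y$ with $\|X(y)\|\leq\sqrt{2\delta}$.
\end{proof}

\subsection{Separating the slow polygons}

\begin{prop}\label{p:split}
There is $\delta\in(0,1/10]$ such that, for every $c\in\sigma(I)$, the set $W$ is a disjoint union of two closed sets $W_0$ and $W_1$ with the following properties: $W_0$ contains $R(\PP^c(I))$, and every critical point of $E$ in $W_0$ has energy $c^2$.
\end{prop}

\begin{proof}
Let $K\subset M^k$ be the set of polygons $(\gamma(s_i))_i$, where $(\gamma,s)$ ranges over the $(k,c)$-periodic marked geodesics. It is compact, since we can always normalize $s_0=0$. Set
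\[
f(x)=\min_{y\in K}\,\max_i\,d(x_i,y_i),\qquad W_0=W\cap\{f\leq r\},\qquad W_1=W\cap\{f\geq r\}.
\]
These sets are closed and cover $W$. The polygons in $R(\PP^c(I))$ lie in $K\cap A$, are fixed by the flow, and have energy $c^2$, so they belong to $W_0$. A critical point in $W_0$ has the form $(\zeta(i))_i$, where $\zeta$ is a $k$-periodic geodesic, of speed $\kappa\in[1/2,1]$ by Lemma~\ref{l:slow}. Its energy is $(k\kappa)^2=c^2$ by Lemma~\ref{l:isolation}(ii). It remains to find $\delta$, independent of $c$, such that $f\neq r$ on $W$.

Suppose that $x\in W$ and $f(x)=r$, the minimum being attained at $(\gamma,s)$. We claim that, for some index $i$,
\begin{equation}\label{e:far}
d(x_i,\gamma(s_i+e))\geq r\qquad\text{for all }e\in[-r,r].
\end{equation}
Otherwise we could move each $s_i$ by at most $r$, periodically in $i$, so as to make all the distances $d(x_i,\gamma(s_i))$ less than $r$. The differences $s_{i+1}-s_i=d(\gamma(s_i),\gamma(s_{i+1}))$ are within $2r$ of the sides of $x$. So the new differences would lie in $[1/2-4r,1+4r]\subset[0,2]$, and we would get $f(x)<r$. This proves the claim. After shifting the indices and the parameter of $\gamma$, we may assume that \eqref{e:far} holds for $i=0$ and that $s_0=0$.

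If no $\delta$ works, we obtain such data $x^\nu,\gamma^\nu,s^\nu$ for a sequence $\delta_\nu\to0$ and some $c_\nu\in\sigma(I)$. Regard $x^\nu$ and $s^\nu$ as sequences indexed by $\Z$. Passing to a diagonal subsequence, we may assume that $x_i^\nu\to x_i$ and $s_i^\nu\to s_i$ for each $i$, and that $\dot\gamma^\nu(0)\to\dot\gamma(0)\in I$. Then $(\gamma,s)$ is a marked geodesic, $d(x_i,\gamma(s_i))\leq r$ for all $i$, and \eqref{e:far} still holds for $i=0$.

By Lemma~\ref{l:slow}, the limit sequence $(x_i)$ has sides in $[1/2,1]$ and satisfies $X_i=0$ for all $i$. Thus $x_i=\zeta(i)$ for a geodesic $\zeta$ of speed in $[1/2,1]$. Lemma~\ref{l:isolation}(i) now gives $x_0=\gamma(e)$ with $|e|\leq r$, contradicting \eqref{e:far}.
\end{proof}

\begin{rem}
It matters that $f$ measures the distance to all the inscribed polygons in $K$, and not to the critical circles. Let $\gamma$ be a simple closed geodesic traversed many times, with total length $c$. Consider the polygon
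\[
x_i=\gamma\big(ic/k+\theta\sin(2\pi i/k)\big),
\]
where $\theta>0$ is small and fixed. It lies at $C^0$-distance about $\theta$ from the critical circle. The anti-gradient flow damps the sine term and carries it to the circle, with a loss of energy of at most $4\pi^2\theta^2$. The loss in $\sqrt E$ is thus $O(1/c)$. So a uniform crossing energy bound needs neighborhoods that allow for reparametrization. For this reason we do not reprove \cite[Prop.~6.6]{GGM}, which in the arXiv version is stated for $C^0$-neighborhoods of the critical circles.
\end{rem}

\section{Persistence of the local homology}\label{s:persistence}

\subsection{Local homology of isolated closed geodesics}
We use two classical facts, neither of which involves any uniformity in $c$; see \cite{GM1,GM2}, \cite[Ch.~I]{Ch} and \cite[Sect.~3]{BL}. Let $P$ be a finite union of isolated critical circles of energy $c^2$.
\begin{itemize}
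\item[(L1)] The inclusion induces an injection $C_*(P)\to H_{c+\eta,c}$ for all sufficiently small $\eta>0$, depending on $P$.
\item[(L2)] The group $C_*(P)$ is the direct sum of the local homologies of the circles in $P$. A non-degenerate prime circle has two-dimensional local homology over every field.
\end{itemize}
These facts apply to $P=\PP^c(I)$. Indeed, Lemma~\ref{l:isolation} with $s_i=ic/k$ shows that a closed geodesic close to some $\gamma\in P$ is a time shift of $\gamma$. So the circles in $P$ are isolated, and there are finitely many of them since $P$ is compact.

\subsection{Proofs of Theorem~\ref{t:D} and Corollary~\ref{c:E}}
Let $\delta$ be given by Proposition~\ref{p:split}.

\begin{prop}\label{p:persist}
For every $c\in\sigma(I)$ and all sufficiently small $\eta>0$, the map $H_{c+\eta,c-\delta}\to H_{c+\delta,c}$ has rank at least $\dim C_*(\PP^c(I))$.
\end{prop}

\begin{proof}
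Put $P=\PP^c(I)$, and take $\eta<\delta$ as in (L1). Consider the open sets
\[
A_0=A\setminus W_1,\qquad A_1=A\setminus W_0,\qquad Y=A_0\cap A_1=A\setminus W .
\]
We have $A_0\cup A_1=A$. All three sets are forward invariant. Indeed, if $\psi_t(x)\in W_j$ with $t\geq0$, then the connected set $\psi_{[0,t]}(x)$ lies in $W$, and hence $x\in W_j$.

Singular chains have compact support. Therefore $H_*(U',U)=0$ whenever $U\subset U'$ are open and forward invariant and every orbit in $U'$ enters $U$. We claim that this gives
\begin{equation}\label{e:vanish}
H_*(Y,Y^{<c})=0,\qquad H_*(A_0^{<c},A_0^{<c-\delta})=0,\qquad H_*(A_0,A_0^{<c+\eta})=0 .
\end{equation}
For the first group, note that $\psi_1(Y)\subset Y^{<c}$. For the other two, consider a forward orbit in $A_0$ that never enters $A_0^{<c-\delta}$. It stays in $W_0$. By Lemma~\ref{l:max} it accumulates at a critical point in $W_0$, so its energy decreases to $c^2$. Such an orbit does not start in $A_0^{<c}$, and it does enter $A_0^{<c+\eta}$. This proves \eqref{e:vanish}.

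Now consider the maps induced by inclusions
\[
H_*(A_0^{<c+\eta},A_0^{<c-\delta})\to H_*(A_0^{<c+\eta},A_0^{<c})\to H_*(A_0,A_0^{<c})\to H_*(A,A^{<c}).
\]
By \eqref{e:vanish} and the exact sequences of triples, the first two are isomorphisms. The third is injective, because by \eqref{e:vanish} the Mayer--Vietoris sequence gives
\[
H_*(A,A^{<c})\cong H_*(A_0,A_0^{<c})\oplus H_*(A_1,A_1^{<c}).
\]
The composition factors through $H_*(A^{<c+\eta},A^{<c-\delta})\to H_*(A,A^{<c})$, which is the map in the statement by Lemma~\ref{l:model}. So that map has rank at least $\dim H_*(A_0^{<c+\eta},A_0^{<c})$.

Finally, $U=R^{-1}(A_0)$ is an open neighborhood of $P$ in $\Lambda$, and $C_*(P)\cong H_*(U^{<c}\cup P,U^{<c})$ by excision. Hence the injection
\[
C_*(P)\to H_{c+\eta,c}\xrightarrow{\ R_*\ }H_*(A^{<c+\eta},A^{<c})
\]
given by (L1) and Lemma~\ref{l:model} factors through $H_*(A_0^{<c+\eta},A_0^{<c})$. This group therefore has dimension at least $\dim C_*(P)$.
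\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:D}]
By Proposition~\ref{p:persist} and Lemma~\ref{l:window}, for small $\eta<\delta/2$ there are at least $\dim C_*(\PP^c(I))$ bars $[p,q)$ such that
\[
p<c-\delta\ \text{ and }\ c\leq q<c+\eta,\qquad\text{or}\qquad c\leq p<c+\eta\ \text{ and }\ q\geq c+\delta .
\]
They are among the bars counted by $b_{\delta/2,c+\delta}$, of which there are finitely many by \eqref{e:upper}. So for small $\eta$ none of them has an endpoint in $(c,c+\eta)$. Each of them then has an endpoint at $c$ and size at least $\delta$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{c:E}]
By (L2), each non-degenerate prime circle in $\PP^c(I)$ contributes $2$ to $\dim C_*(\PP^c(I))$.
\end{proof}

\end{document}
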